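\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}

\title{Sharp Bounds and Counterexamples for the Projective Dimension of Quadratic Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ananyan and Hochster conjectured that the quotient by a height $h$ ideal generated by $n$ quadrics has projective dimension at most $h(n-h+1)$. We prove this sharp bound for $h=3$ and $n\ge8$, and we disprove it for every $h\ge4$. For each fixed $h$ the largest projective dimension grows linearly with $n$, but the slope is exponential in $h$. In particular, no polynomial in $n$ bounds the projective dimension of ideals generated by $n$ quadrics.
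\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the quantitative side of the following question.

\begin{qst}[Stillman {\cite[Problem 15.8]{PS}}]
Fix $n$ and $d$. Is $\pd(S/I)$ bounded as $S$ ranges over polynomial rings over fields and $I$ ranges over ideals generated by $n$ forms of degree at most $d$?
\end{qst}

Ananyan and Hochster \cite{AH1} showed that it is, and other proofs appear in \cite{ESS,DLL}. Let $P(n,d)$ denote the least bound. The explicit estimates known for general $d$ are towers of exponentials \cite{CLM}. For quadrics one has $P(n,2)\le2^{n+1}(n-2)+4$ by \cite{AH2}, and a much smaller bound has been expected; see also \cite[Section 6]{HMMS1}.

\begin{conj}[Ananyan and Hochster {\cite[Conjecture 11.4]{AH2}}]\label{conj}
If $I$ has height $h$ and is generated by $n$ quadrics, then $\pd(S/I)\le h(n-h+1)$.
\end{conj}

\noindent McCullough \cite{M} showed that equality holds for
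\begin{equation}\label{sharp}
\Big(x_1^2,\dots,x_h^2,\ \sum_{k}x_ky_{1,k},\dots,\sum_kx_ky_{n-h,k}\Big).
\end{equation}
Ananyan and Hochster also conjectured that $P(n,d)\le C_dn^d$ for constants $C_d$. Huneke, Mantero, McCullough and Seceleanu proved Conjecture~\ref{conj} for $h=2$ \cite{HMMS1} and for $n\le4$ \cite{HMMS2}. The closest work to ours is that of Greif, Mantero and McCullough \cite{GMM}, who obtained a linear bound for $h=3$. Table~\ref{table} compares these results with ours.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|}
\hline
$n$&$h$&Bound&Reference\\ \hline
--&--&$2^{n+1}(n-2)+4$&\cite{AH2}\\ \hline
--&$2$&$2n-2$&\cite{HMMS1}\\ \hline
$4$&--&$6$&\cite{HMMS2}\\ \hline
--&$3$&$\max\{3n+1,4n-10\}$&\cite{GMM}\\ \hline
--&$3$&$\max\{3n-6,2n+2\}$&Theorem~\ref{main3}\\ \hline
--&--&$2^hh(n-h+3)$&Theorem~\ref{growth}\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds on $\pd(S/I)$ for $I$ of height $h$ generated by $n$ quadrics}\label{table}
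\end{table}

Our first goal is the optimal bound in height $3$. Theorem~\ref{main3} states that
\[\pd(S/I)\le\max\{3n-6,\,2n+2\},\]
which is the conjectured bound when $n\ge8$. Our second goal is to show that height $3$ is the last case in which the conjecture can hold: Theorem~\ref{main4} gives counterexamples in every height $h\ge4$. The only cases of Conjecture~\ref{conj} left undecided, height by height, are $h=3$ and $n=5,6,7$. Finally, Theorem~\ref{growth} gives a linear bound in every height, shows that its slope must be exponential in $h$, and shows that
\[P(n,2)\ge\tfrac12\,3^{\lfloor n/6\rfloor}.\]
Thus $P(n,2)$ grows exponentially, and $P(n,d)\le C_dn^d$ fails for all $d\ge2$.

In height $3$ we follow \cite{HMMS1,GMM} in arguing according to the multiplicity of an associated prime. We then replace the counting of variables by the cohomology of a Koszul complex of sheaves, in the spirit of \cite{GLP} and of work on residual intersections such as \cite{CNT}. Our examples build on the socle argument of \cite{M}.

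Section~\ref{SecBack} contains background. Section~\ref{SecThree} treats height $3$ primes of multiplicity $1$ and $2$. Section~\ref{SecLarge} contains the constructions needed in larger height, and Section~\ref{SecMain} assembles the main results.

\section{Background}\label{SecBack}

We work over an algebraically closed field $\kk$ of any characteristic. Height and projective dimension are unchanged by field extension, so our upper bounds hold over every field. Our examples are defined over any infinite field.

\begin{prop}\label{known}
Let $I\subseteq S$ be generated by $n$ quadrics.
\begin{enumerate}[(i)]
\item If $I$ has height $2$, then $\pd(S/I)\le2n-2$ \cite[Theorem 3.5]{HMMS1}.
\item If $n\le4$, then $\pd(S/I)\le6$ \cite[Theorem 1.3]{HMMS2}.
\item If $I$ has height $3$ and no associated prime of height $3$ and multiplicity at most $2$, then $\pd(S/I)\le n+7$ \cite[Lemmas 3.5--3.7 and the proof of Theorem 4.1]{GMM}.
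\item If the generators lie in a subalgebra generated by a regular sequence of $t$ forms, then $\pd(S/I)\le t$ \cite[Lemma 3.3]{AH0}.
\end{enumerate}
\end{prop}

A \emph{socle element} of an $S$-module is a nonzero element killed by $S_1$. Factoring out a maximal $S/I$-regular sequence of general linear forms preserves height, projective dimension and linear independence of the generators. In proving upper bounds we may therefore assume that $S/I$ has a socle element. Then $\pd(S/I)=\dim S$, and every variable occurs in the generators, in any system of coordinates.

We now fix notation for the sheaves used in Section~\ref{SecThree}. Let $S=\kk[\x,y_1,\dots,y_m]$, where $\x$ consists of two or three variables. On $\PP=\operatorname{Proj}\kk[\x]$ put
\[\mc F=\OO(1)e\oplus\OO y_1\oplus\dots\oplus\OO y_m,\qquad \mc S=\Sym\mc F.\]
Setting $e=1$ identifies $H^0(\mc S)$ with $S$ and $H^0(\mc S(1))$ with the ideal $(\x)$. Our sheaves are graded by symmetric degree and coherent in each degree; ``torsion'' and ``finite support'' are meant degree by degree. Their cohomology groups are $S$-modules. Note that $\mc S$ is a sum of line bundles $\OO(j)$ with $j\ge0$.

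Linearly independent quadrics $f_1,\dots,f_n\in(\x)$ define a map $\phi:\OO(-1)^n\to\mc F$. Put
\[\mc N=\ker\phi,\qquad\mc M=\coker\phi,\qquad\mc A=\Sym\mc M.\]
Let $\mc K_\bullet$ be the Koszul complex of the $f_i$ on $\mc S$, let $\epsilon_1,\dots,\epsilon_n$ be the basis of $\mc K_1=\mc S(-1)^n$, and let $\mc H_i$ be the homology. Thus $\mc H_0=\mc A$. Put $D=(\x)/(f_1,\dots,f_n)$. On $\PP^1$ we will also adjoin to the complex a quadric $q\in H^0(\mc S)$, and then $D$ means $(\x)/((f_1,\dots,f_n)+q(\x))$.

\begin{lem}\label{basic}
Suppose that $\PP=\PP^1$ or that $\mc H_2$ is torsion. Then the kernel of $D\to H^0(\mc H_0(1))$ embeds in $H^1(\mc H_1(1))$, and every section of $\mc H_1(1)$ is represented by a global cycle. On $\PP^2$ one always has $H^1(\mc A(-1))=0$.
\end{lem}

\begin{proof}
Let $\mc Z_i$ and $\mc B_i$ be the cycles and boundaries in $\mc K_i(1)$. Since $H^1(\mc K_1(1))=0$, the kernel in question is $H^1(\mc Z_1)$. So the first two claims follow from $H^1(\mc B_1)=0$. On $\PP^1$ this holds because $H^1(\mc K_2(1))=0$. On $\PP^2$ we have $H^1(\mc B_1)\subseteq H^2(\mc Z_2)$, which vanishes because $H^2(\mc K_3(1))=H^2(\mc H_2(1))=0$. Finally, $H^1(\mc A(-1))$ embeds in $H^2(\mc B_0(-2))$, a quotient of $H^2(\mc S(-2))^n=0$.
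\end{proof}

At the generic point of a curve in $\PP^2$ with local equation $\pi$, we can choose bases so that the nonzero $f_i$ are $\pi^{b_i}u_i$, with the $u_i$ part of a basis of $\mc F$. Call the curve \emph{bad} if at least two of the $b_i$ are positive. At this generic point, $\mc H_1$ is the direct sum of $\mc N\otimes\mc A$ and the first Koszul homology of the $\pi^{b_i}u_i$. The second summand vanishes unless the curve is bad. It is killed by $\pi$ if at most one $b_i$ exceeds $1$.

\section{Bounds for Associated Primes of Multiplicity 1 and 2}\label{SecThree}

A height $3$ prime of multiplicity at most $2$ has the form $(x_1,x_2,x_3)$ or $(x_1,x_2,q)$ with $q$ a quadric. We treat these in turn.

Until the end of Lemma~\ref{extremal}, suppose that $I=(f_1,\dots,f_n)\subseteq(x_1,x_2,x_3)$, that $S/I$ has a socle element, and that
\[\dim S=m+3>\max\{3n-6,2n+2\}.\]
Let $V=\kk[\x]_1$, and let $B$ be the $n\times m$ matrix over $V$ with $f_i\equiv\sum_jB_{ij}y_j$ modulo $\kk[\x]_2$. Every variable occurs, so the columns of $B$ are linearly independent in $V^n$. Their span has codimension
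\[c=3n-m\le\min\{n,8\}.\]
Let $T=\coker(B:\kk[\x](-1)^m\to\kk[\x]^n)$, so that $\dim T_0=n$ and $\dim T_1=c$. Let $\mc T$ be its sheaf, and put $T_i^\circ=\ker(T_i\to H^0(\mc T(i)))$. The sheaf $\mc T^+=\coker(\phi^\vee)(-1)$ is the quotient of $\mc T$ by an image of $\OO(-2)$. Set
\[\rho=\operatorname{rank}\mc T,\quad\delta=c_1(\mc T),\quad\nu=\operatorname{rank}\mc N,\quad d=-c_1(\mc N(1)),\quad\tau=\sum_{\text{curves }C}\deg C\sum_ib_i.\]
Then $\mc T^+$ has rank $\nu$ and first Chern class $d+\tau$. If $\nu>0$ then $d\ge1$, because the $f_i$ are linearly independent.

\begin{lem}\label{cases}
We have $c\ge(\delta+2\rho)+\dim T_0/T_0^\circ\ge2\delta+3\rho$, and this holds for any matrix of linear forms with independent columns. In our situation one of the following occurs.
\begin{enumerate}[(a)]
\item $\nu=0$ and $\tau\le4$.
\item $\nu=1$ and $d+\tau\le2$.
\item Either $\nu=2$, or $\nu=1$ and $d+\tau=3$. For suitable generators and coordinates, $f_1,f_2,f_3\in\kk[\x,y_1]$ and $f_i=\sum_kx_ky_{ik}$ for $i\ge4$, where $y_1$ and the $y_{ik}$ are distinct variables.
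\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in V$ be general and $\ell=V(x)$. The kernel of $\OO_\ell^n\to\mc T|_\ell$ is a quotient of $\OO_\ell(-1)^m$. Hence, for $i=0,1$, the space $(T/xT)_i$ maps onto $H^0(\mc T|_\ell(i))$, which has dimension $\delta+(i+1)\rho$. As $x$ is regular on $\mc T$, the kernel of $x:T_0\to T_1$ lies in $T_0^\circ$. The inequalities now follow from $c=\dim(T/xT)_1+\dim xT_0$.

Either $\nu=\rho$ and $d+\tau\le\delta$, or $\nu=\rho-1$ and $d+\tau=\delta+2$. Since $c\le8$, we are in case (a) or (b) unless $(\rho,\delta)=(2,1)$. In that case all the inequalities are equalities, so $\dim T_0^\circ=n-3$ and $xT_0^\circ=0$ for general $x$. Thus the columns of $B$ span a space containing $V\otimes T_0^\circ$, with one dimension to spare. A change of generators and variables gives (c).
\end{proof}

\begin{lem}\label{free}
If $\nu\le1$, then $H^1(\mc H_1(1))$ has a socle element.
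\end{lem}

\begin{proof}
The socle of $S/I$ lies in $D$, since $m>0$. If every stalk $\mc M_p$ has a free summand, then every $\mc A_p$ is a polynomial ring in one of its generators. In that case $H^0(\mc A(1))$ has no socle element, and Lemma~\ref{basic} applies.

Suppose that $\mc M_p$ has no free summand. The bundle $\mc G=\mc M^{\vee\vee}$ has rank at least $m+1-n\ge n+1$, and $c_1(\mc G)=n+1-\nu-d-\tau$. The map $\mc F\to\mc G$ vanishes at $p$ and is onto off a finite set. On a general line $\ell$ through $p$ it therefore gives a generically surjective map $\mc F|_\ell\to\mc G|_\ell(-1)$. Comparing degrees forces $\nu=\tau=0$ and makes $\mc G|_\ell(-1)$ trivial. So $\OO(1)e$ maps to zero in $\mc G$. But $\nu=\tau=0$ makes $\mc M$ torsion-free, so $\OO(1)e$ lies in the image of $\phi$. This is impossible, since that image is $\OO(-1)^n$.
\end{proof}

We contradict Lemma~\ref{free} case by case. If no curve is bad, then $\mc N\otimes\mc A\to\mc H_1$ is an isomorphism off a finite set. By Lemma~\ref{basic},
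\begin{equation}\label{easy}
H^1(\mc H_1(1))=0\quad\text{if no curve is bad and either $\nu=0$ or $\nu=d=1$.}
\end{equation}

\begin{lem}\label{line}
Suppose that $\nu=0$, that the only bad curve is the line $\ell=V(x_3)$, and that at most one $b_i$ exceeds $1$ along $\ell$. Then $H^1(\mc H_1(1))$ has no socle element.
\end{lem}

\begin{proof}
A general linear form induces an injection $T_0/T_0^\circ\to T_1/T_1^\circ$. It is not onto, because the support of $\mc T$ meets every line. As $n\ge c$, we get $\dim T_0^\circ>\dim T_1^\circ$, so some nonzero $\lambda\in T_0^\circ$ has $x_3\lambda=0$ in $T$. We may assume that $x_3\lambda$ is the first column $B_1$ of $B$.

Locally $\lambda=\sum_j\mu_jB_j$, and $1-x_3\mu_1$ is a unit near $\ell$. Hence $B_1=\sum_{j\ge2}\eta_jB_j$ near each point of $\ell$, with local functions $\eta_j$ vanishing on $\ell$. The local automorphism $y_j\mapsto y_j+\eta_jy_1$ $(j\ge2)$ of $\mc S$ takes the sequence $f|_{y_1=0}$ to $f$, and it is the identity modulo $x_3$. So the cycles of these two sequences have the same image in $\mc K_1|_\ell$, and so do the boundaries. The quotient of these two images is $\mc H_1/x_3\mc H_1$. This sheaf is therefore a polynomial extension in $y_1$, and $y_1$ is regular on its cohomology. Since $x_3\mc H_1$ has finite support, $y_1$ is regular on $H^1(\mc H_1(1))$.
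\end{proof}

\begin{lem}\label{conic}
Suppose that $\nu=0$, that $\mc T^+$ has finite support off a possibly singular or nonreduced conic $C=V(g)$, and that $\mc T^+$ is generically a free $\OO_C$-module of rank $2$. Then $H^1(\mc H_1(1))=0$.
\end{lem}

\begin{proof}
Let $\mc U$ be $\mc T^+$ modulo its largest subsheaf of finite support. It is a globally generated $\OO_C$-module of multiplicity $4$.

We claim that $\chi(\mc U(1))\le8$. As $H^1(\OO_C)=0$, the space $T_1$ maps onto $H^0(\mc T|_C(1))$, so $h^0(\mc T|_C(1))\le8$. Let $\mc L$ be the image of $\OO_C(-2)$ in $\mc T|_C$. If $\mc L\cong\OO_C(-2)$, then $\mc T|_C$ is generically free of rank $3$ and globally generated. It then contains $\OO_C^3$, giving $h^0(\mc T|_C(1))\ge9$. So $\mc L$ is a proper quotient of $\OO_C(-2)$, and $H^1(\mc L(1))=0$ by duality, since $\omega_C=\OO_C(-1)$. The claim follows, and hence $\chi(\mc U(-1))\le0$.

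Put $\mc C=(0:_{\mc M}g)\cong\ker(\phi|_C)(2)\cong\mc Hom(\mc U,\OO_C(1))$. Then $H^1(\mc C(j))$ is dual to $H^0(\mc U(-j-2))$. If $u,u'$ are local sections of $\mc F$ with $gu=\phi(\eta)$ and $gu'=\phi(\eta')$, then $u'\eta-u\eta'$ is a cycle. This defines a map
\[\textstyle(\bigwedge^2\mc C)(-1)\otimes\mc S\longrightarrow\mc H_1(1).\]
The local description of $\mc H_1$ shows that it is onto off a finite set. We now use that $H^1$ is right exact on $C$.

If $H^1(\mc U(-1))=0$, then $H^0(\mc U(-1))=0$. So $H^1(\mc C(-1))=0$, and $\mc C$ is $0$-regular and globally generated. The source of our map is then a quotient of a sum of sheaves $\mc C(j)$ with $j\ge-1$, and we are done.

Otherwise $\Hom(\mc U,\OO_C)\ne0$. Since $\mc U$ is globally generated, $\OO_C$ is a summand of $\mc U$, so $\OO_C(1)$ is a summand of $\mc C$. Wedging with it gives a map $\mc C\otimes\mc S\to\mc H_1(1)$ that is onto off a finite set. It remains to see that $H^0(\mc U(-2))=0$. This is clear if $\mc U\cong\OO_C^2$. If not, then $h^1(\mc U(-1))=1$ and $h^0(\mc U(-1))\le1$, whereas a nonzero section of $\mc U(-2)$ would give two independent sections of $\mc U(-1)$.
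\end{proof}

\begin{lem}\label{dtwo}
If $\nu=1$, $d=2$ and $\tau=0$, then $H^1(\mc H_1(1))$ has no socle element.
\end{lem}

\begin{proof}
After changing generators, $\mc N=\OO(-3)$ is given by a relation $\sum_{i\le n'}\gamma_if_i=0$, where the $\gamma_i$ are linearly independent conics without a common factor. Write $f=(f',f'')$, with $f'=f_1,\dots,f_{n'}$ and $n''=n-n'$. Write $\y=(\y',\y'')$, where $\y'$ is a smallest set of variables with $f'\subseteq\kk[\x,\y']$. Then $B$ is block triangular. Its diagonal blocks $B',B''$ have column spans of codimensions $c',c''$, with $c=c'+c''$.

The columns of $B'$ are linear syzygies of the $\gamma_i$, so $c'\ge\dim(\gamma)_3$. A general line $V(x)$ gives $\dim(\gamma)_3\ge n'+4$: there are $n'$ cubics $x\gamma_i$, and $(\gamma)_3$ restricts onto all binary cubics. Hence
\[c''\le4-n'\le2,\qquad n''\ge c''+4.\]
By Lemma~\ref{cases}, $B''$ is generically surjective and has corank at most $1$ along curves. Its corank at points is at most $c''$. Counting dimensions, the forms $B''\y''$ are locally a regular sequence.

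\smallskip\noindent\emph{Step 1: the module $\Sigma=H^1(\mc A(-2))$.}
Let $\mc J=\ker(\mc S\to\mc A)$. Then $\Sigma\cong H^2(\mc J(-2))$, and
\[\mc K_2\oplus(\mc N\otimes\mc S)\to\mc K_1\to\mc J\to0\]
is exact off a finite set. Write $\sum_jB_{ij}y_j=\sum_ka_{ik}x_k$. Twisting by $-2$ and applying $H^2$ presents $\Sigma$ over $\kk[\y]$, with generators $\epsilon_i$ and relations
\[\epsilon_1=\dots=\epsilon_{n'}=0,\qquad a_{ik}\epsilon_j=a_{jk}\epsilon_i.\]
In particular $\y'$ acts as zero. When the $a_{ik}$ are distinct variables, the relations of the second kind present $\bigoplus_j\kk[\theta,w]_{(j,j+1)}$, via $\epsilon_i\mapsto w_i$ and $a_{ik}\mapsto w_i\theta_k$. Specializing gives
\[\Sigma=\bigoplus_j\big(\kk[\theta_1,\theta_2,\theta_3,w_{n'+1},\dots,w_n]/\mathfrak c\big)_{(j,j+1)},\]
where $\mathfrak c$ is generated by $c''$ bilinear forms.

The map $\mc A(-2)\to\mc H_1(1)$ is an isomorphism off a finite set. So $H^1(\mc H_1(1))=\Sigma/\mathfrak b$, where $\mathfrak b$ is the image of the sections of the cokernel under the connecting map. The same construction applies functorially to each subsequence $f_1,\dots,f_{n'+a}$, whose module $\Sigma$ maps into $(w_{n'+1},\dots,w_{n'+a})$. Put $\mc A'=\mc S/(f')$. The sequence $H_1(f')\to H_1(f)\to H_1(f'';\mc A')\to0$ of Koszul homology sheaves is exact. Taking $a=0$, we see that $\mathfrak b$ is the image of a map
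\[\partial:H^0(\mc Q)\to\Sigma,\qquad\mc Q=H_1(f'';\mc A')(1).\]

\smallskip\noindent\emph{Step 2: $\partial$ is injective in degree one.}
By Lemma~\ref{basic}, an element of degree one in the kernel is represented by a syzygy $\sum\lambda_if_i=0$ with $\lambda_i\in S_1$. We show that $\lambda_i=0$ for $i>n'$.

The terms quadratic in $\y''$ give a global cycle of degree one for $B''\y''$. The sheaf of such cycles is $\bigwedge^2(\OO(-1)^{n''})(1)$, which has no sections. So $\lambda_i\in\kk[\x,\y']$ for $i>n'$. The terms linear in $\y''$ then show that the map
\[V^{n''}\to\big(\kk[\x,\y']/(f')\big)_2,\qquad(v_i)_{i>n'}\mapsto\sum\lambda_iv_i,\]
kills the columns of $B''$. Its rank is thus at most $c''$.

For a nonzero linear form $\lambda$, the space $\lambda V$ has dimension at least $2$ modulo $(f')$, since otherwise $\mc N(2)$ would have a section. So if some $\lambda_i\ne0$ with $i>n'$, then $c''=2$, $n'=2$, and $\y'$ is empty. Two independent $\lambda_i$ would give rank at least $5-2$, so we may assume that only $\lambda_3$ is nonzero. The third row of $B''$ then consists of multiples of a single $x\in V$. Modulo $x$ we have $f_1,f_2,f_3\in\kk[\x]$, so $\phi$ has corank at least $2$ along $V(x)$. This contradicts $\tau=0$.

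\smallskip\noindent\emph{Step 3: for suitable generators, $\mathfrak b=(w_{n'+1},\dots,w_{n'+a})$ with $a\le c''$.}
If $B''$ is surjective at every point, then $\mc Q=0$ and $a=0$. This covers $c''=0$, and leaves two cases. Let $Z=V(\gamma_1,\dots,\gamma_{n'})$.

Suppose that $n'=2$. Then $(f')=(\gamma_1e,\gamma_2e)$ in $\mc S$. As $f''$ is a regular sequence modulo $e$, we have $\mc Q\cong H_1(f'';e\mc S|_Z)(1)$. Let $\mc W$ be the cokernel of the map $\mc F^\vee(-1)|_Z\to\OO_Z^{n''}$ given by $f''$. The degree one part of $\mc Q$ is $\Hom(\mc W,\OO_Z)$. It has the same length as $\mc W$, because $Z$ is Gorenstein.

Let $a$ be the rank of $\kk^{n''}\to H^0(\mc W)$. Then $a\le c''$ by Lemma~\ref{cases} applied to $B''$. Arrange that the last $n''-a$ basis vectors map to zero. On $Z$, the last $n''-a$ members of $f''$ are then variables that do not occur in the other members. So $\mc Q$ is generated by the classes coming from $f_1,\dots,f_{n'+a}$, and $\mathfrak b\subseteq(w_{n'+1},\dots,w_{n'+a})$. By Step 2, the degree one part of $\mathfrak b$ has dimension at least $a$, so equality holds.

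Suppose that $n'=3$ and $c''=1$. Then $B'$ is a $3\times2$ Hilbert--Burch matrix of $(\gamma)$, and $Z$ has length $3$. The part of $f'$ in $\kk[\x]$ is a syzygy of $(\gamma)$, so after translating $\y'$ we have $f'=B'\y'$. Thus $\mc A'=\Sym(\omega)[e,\y'']$, where $\omega$ is the canonical module of $Z$.

If $B''$ is not surjective at $p=V(x_1,x_2)$, we can write $f_4=x_1z_1+x_2z_2+u$, with $z_1,z_2$ among the $\y''$ and $u\in\kk[\x,\y']$. The later $f_i$ can be written $\sum_kx_ky_{ik}$ in the remaining variables. So $\mathfrak b\subseteq(w_4)$, and $\mc Q=0$ unless $f_4$ is a zero divisor on $\mc A'_p$.

Suppose that it is one, and write $u=\mu e+u_0$ with $\mu\in\OO_p$ and $u_0\in\omega_p$. By McCoy's theorem, $x_1,x_2,\mu,u_0$ all kill some nonzero element of $\Sym(\omega_p)$. Hence $p\in Z$ and $\mu\in\mathfrak m_p$. Let $\sigma$ span the socle of $\omega_p$. If $\omega_p$ is cyclic, its generator kills no nonzero $\mathfrak m_p$-torsion element of $\Sym(\omega_p)$, so $u_0\in\mathfrak m_p\omega_p$. If it is not cyclic, then $Z=V(\mathfrak m_p^2)$, and $\omega_p$ has generators $v_1,v_2$ with $x_iv_j=\delta_{ij}\sigma$, so $\sigma v_j=0$. In both cases $\sigma f_4=0$. Thus $\mc Q$ is nonzero in degree one, and $\mathfrak b=(w_4)$ by Step 2.

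\smallskip
We conclude that $\Sigma/\mathfrak b$ lies in the quotient of a polynomial ring by at most two forms, where the variables are the three $\theta_k$ and at least four of the $w_i$. The associated primes of such a quotient have height at most $2$, so none contains all the $w_i\theta_k$. Hence $\Sigma/\mathfrak b$ has no socle element.
\end{proof}

\begin{lem}\label{extremal}
Case (c) of Lemma~\ref{cases} does not occur.
\end{lem}

\begin{proof}
Put $\mc R=\coker(\OO(-1)\to\OO^3)$, $W=\kk^{n-3}$ and $\mc P=\Sym(\mc R\otimes W)$. The Koszul complex of $f_4,\dots,f_n$ in the variables $y_{ik}$ resolves $\mc P$.

If $\nu=2$, then $f_1,f_2,f_3$ generate a subsheaf of rank one in $\OO(1)\oplus\OO$. So they span $uV$ for a linear form $u\notin V$. Then $D$ is the module $(\x)/(f_4,\dots,f_n)$ over $S/(u)$. By Lemma~\ref{basic} it embeds in $H^0(\mc P(1))$, which has no socle element. This is a contradiction.

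Let $\nu=1$. Then $\mc H_1=\mc H'\otimes\mc P$, where $\mc H'=\bigoplus_j\mc H'_j$ is the first Koszul homology of $f_1,f_2,f_3$ on $\Sym(\OO(1)\oplus\OO)$. We show that no nonzero element of $H^1(\mc H'_j(1)\otimes\mc P)$ is killed by all the $y_{ik}$, contradicting Lemma~\ref{free}.

For $j\ge1$ the sheaf $\mc H'_j$ is torsion. By \eqref{easy}, we may assume that $\tau\le1$ or that there is a bad line, whose positive $b_i$ are then $1,1$. So, modulo a subsheaf of finite support, $\mc H'_j$ is killed by a linear form, say $x_3$. On $V(x_3)$ the sheaf $\mc P$ is a polynomial extension in $y_{43}$. Hence $y_{43}$ is regular on the cohomology.

For $j=0$ the group is $H^1(\mc P(-d))$. Let $\mc I\subseteq\mc P$ be the ideal generated by $\bigwedge^2\mc R\otimes\bigwedge^2W$. The Cauchy filtration \cite[Section III.1]{ABW} gives
\[\mc I^b/\mc I^{b+1}=\bigoplus_a(\Sym^a\mc R)(b)\otimes L_{a,b},\]
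where $L_{a,b}$ is the Schur module of $W$ for the partition $(a+b,b)$. A variable $\theta\otimes w\in H^0(\mc R)\otimes W$ acts as the tensor product of multiplication by $\theta$ and multiplication by $w$, and the latter is injective. Now use
\[0\to\kk[\theta]_{a-1}\otimes\OO(-1)\to\kk[\theta]_a\otimes\OO\to\Sym^a\mc R\to0.\]
It shows that $H^0((\Sym^a\mc R)(i))=0$ for $i<0$. It also embeds $\bigoplus_aH^1((\Sym^a\mc R)(i))$ in the free $\kk[\theta]$-module $\kk[\theta]\otimes H^2(\OO(i-1))$, which vanishes for $i\ge-1$. So, after twisting by $-d$, the layers with $b\ge d-1$ have no $H^1$, and the others have no $H^0$. Thus $H^1(\mc P(-d))$ has a finite filtration whose quotients embed in modules on which $\theta\otimes w$ is regular.
\end{proof}

\begin{prop}\label{mult1}
If $I\subseteq(x_1,x_2,x_3)$ is generated by $n$ quadrics, then
\[\pd(S/I)\le\max\{3n-6,2n+2\}.\]
\end{prop}

\begin{proof}
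Otherwise we reach the situation above, and by Lemma~\ref{extremal} we are in case (a) or (b) of Lemma~\ref{cases}. A bad curve $C$ contributes at least $2\deg C$ to $\tau$. In case (b) no curve is bad, and \eqref{easy} or Lemma~\ref{dtwo} applies.

In case (a), suppose that neither \eqref{easy} nor Lemma~\ref{line} applies. Then the bad curves are a smooth conic or two lines, each with positive exponents $1,1$, or a single line with positive exponents $2,2$. So Lemma~\ref{conic} applies. In every case Lemma~\ref{free} is contradicted.
\end{proof}

We turn to multiplicity $2$, the source of the term $4n-10$ in \cite{GMM}.

\begin{prop}\label{mult2}
If $I\subseteq(x_1,x_2,q)$ has height $3$ and is generated by $n$ quadrics, where $q$ is a quadric, then $\pd(S/I)\le\max\{3n-6,2n\}$.
\end{prop}

\begin{proof}
We may assume that $I=J+(q)$, where $J=(f_1,\dots,f_k)\subseteq(x_1,x_2)$ and $k=n-1$. Suppose that $S/I$ has a socle element and that $N=\dim S>\max\{3k-3,2k+2\}$.

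Write $S=S'[z_1,\dots,z_t]$, where $S'$ is generated by $x_1,x_2$ and as few further linear forms as are needed to express the $f_i$. Put $N'=\dim S'$. If $q\notin(S_1')$, then $q$ is regular on $S/J$, and Proposition~\ref{known}(i) gives $N\le2k-1$. So $q=\sum\ell_iz_i+q_0$, with $q_0\in S'$ and with $\ell_1,\dots,\ell_t\in S'_1$ linearly independent.

On $\PP^1$, the sheaf $\mc M$ is the sum of $\OO^t$, a torsion sheaf of length $\tau$, and a bundle $\mc E=\bigoplus_{i=1}^r\OO(m_i)$. Minimality of $S'$ gives $m_i\ge1$. Put $g=\deg\mc E$, so $g\ge r$, and write $\mc N=\bigoplus_{j=1}^\nu\OO(-1-d_j)$ with $d_j\ge1$. Ranks and degrees give
\begin{equation}\label{ranks}
N'=r+k+1-\nu,\qquad g+\tau=k+1-\nu-\textstyle\sum d_j.
\end{equation}
In particular $r+t\ge2$. Let $\bar q$ be the image of $q$ in $\Sym(\mc E\oplus\OO^t)$. The map $S'_1\to H^0(\mc E)$ is onto. If $\bar q=0$, then the $\ell_i$ lie in its kernel, so $N\le2N'-r-g\le2k+2$. Hence $\bar q\ne0$.

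Adjoin $q$ to the Koszul complex. The socle of $S/I$ lies in $D=\ker(S/I\to S/(\x,q))$. At a point $p$ with uniformizer $\pi$, the stalk of $\mc H_0$ has the form
\[\OO_p[u_1,\dots,u_l,v_1,\dots,v_{r+t}]/(\pi^{b_1}u_1,\dots,\pi^{b_l}u_l,F),\]
with $F$ a quadric. Ideals of this form are closed under taking the colon by $\pi$. Indeed, after discarding the $u_i$ with $b_i=0$, this operation lowers every $b_i$ by one and divides $F$ by $\pi$ if possible. So each layer $\pi^j\mc H_0/\pi^{j+1}\mc H_0$ is the quotient of a polynomial ring in at least two variables by a single quadric, and has no socle element. By Lemma~\ref{basic}, $H^1(\mc H_1(1))$ must have a socle element.

Since $\bar q\ne0$, the map $\mc N\otimes\mc S\to\mc H_1$ is generically onto. If every $d_j$ were $1$, then $H^1(\mc H_1(1))$ would vanish. So some $d_j\ge2$, and \eqref{ranks} gives
\[N'\le r+k,\qquad g+\tau\le k-2.\]
Suppose that $q$ is a zero divisor on some $\mc A_p$. Then $\tau\ge1$ and $q\in(\pi,u_1,\dots,u_l)$, where $u_1,\dots,u_l$ generate the torsion of $\mc M_p$. So the $\ell_i$ vanish in the fiber of $\mc E$ at $p$, and $t\le N'-r\le k$. This gives $N\le g+2k\le3k-3$. Hence $q$ is regular on $\mc A$, and therefore
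\[H^1(\mc H_1(1))=\bigoplus_jH^1\big(\Sym(\mc E\oplus\OO^t)(-d_j)\big)\big/\bar q.\]

Let $G=\kk[\xi_1,\xi_2,\eta_1,\dots,\eta_r,z_1,\dots,z_t]$, with weights $1$, $-m_i$ and $0$ on the $\xi_j$, the $\eta_i$ and the $z_i$ respectively. The summands above are weight spaces of $H=H^2_{(\xi_1,\xi_2)}(G)/\bar q$. So no linear form in the $z_i$ is regular on $H$.

Say $m_i=1$ exactly for $i\le w$. Let $Z'$ be the span of the linear forms in the $z_i$ that occur in $\bar q$ as coefficients of monomials $\xi^\alpha\eta_i$ with $i>w$. Then $\dim Z'\le g+r-2w$. Let $Z''$ be a complement to $Z'$ in $\langle z_1,\dots,z_t\rangle$, and put $A=\kk[\xi_1,\xi_2,\eta_{w+1},\dots,\eta_r,Z']$. We can write
\[\bar q=q'+\xi_1s_1+\xi_2s_2,\qquad q'\in A,\qquad s_j\equiv\sum_{i\le w}\eta_i\ell_{ij}\pmod{A_+G},\]
with $\ell_{ij}\in Z''$. The $\ell_{ij}$ span $Z''$, since otherwise some variable $z$ would be absent from $\bar q$.

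Suppose that $\dim Z''\ge w+2$, so that $w\ge2$, and take $0\ne z\in Z''$. Modulo $z$ and $A_+$, the coefficients of the bilinear forms $s_1,s_2$ span at least $w+1\ge3$ dimensions. So these forms are not proportional and have no common linear factor. The variables of $A$ together with $z,s_1,s_2$ thus form a regular sequence. It is homogeneous for a positive grading, obtained by adding to the weights a large multiple of the degree in $\eta$ and $z$. Hence $G$ is free over $A[s_1,s_2,z]$. As $\bar q\in A[s_1,s_2]$, this makes $z$ regular on $H$, a contradiction.

Therefore $t\le g+r-w+1$. Since $2r-w\le g$, we get $N\le r+k+t\le k+2g+1\le3k-3$, the final contradiction.
\end{proof}

\section{Constructions in Larger Height}\label{SecLarge}

Let $R=S/I$ be graded. A \emph{dual system of size $m$} in $R$ consists of linear forms $v_1,\dots,v_m$, elements $t_1,\dots,t_m$, and an element $s\ne0$, such that
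\[t_av_b=\delta_{ab}s\quad\text{for all }a,b.\]
The $v_a$ are then linearly independent. The next lemma isolates the argument used for \eqref{sharp} in \cite{M}, where the dual system has size $h$. Our examples come from much larger dual systems.

\begin{lem}\label{dual}
Suppose that $R$ has a dual system of size $m\ge2$, and let $l\ge0$. Adjoin variables $z_{ja}$ and quadrics $\sum_av_az_{ja}$ for $1\le j\le l$. The resulting quotient has projective dimension at least $(l+1)m$.
\end{lem}

\begin{proof}
Setting the $z_{ja}$ to zero shows that $s$ stays nonzero. For $a\ne b$ we have $sv_b=t_av_av_b=0$. Multiplying the $j$th new quadric by $t_a$ gives $sz_{ja}=0$. So some associated prime contains $(l+1)m$ independent linear forms, and its height is at most the projective dimension.
\end{proof}

\begin{lem}\label{triple}
Suppose that $R$ has a dual system of size $m$. Adjoining variables and six quadrics, one obtains a ring with a dual system of size $3m-1$. Also, for every $M\ge1$, the ring
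\[\kk[\alpha,\beta,y_1,\dots,y_M]/(\beta y_{i-1}-\alpha y_i:1\le i\le M+1),\qquad y_0=y_{M+1}=0,\]
has a dual system of size $M$.
\end{lem}

\begin{proof}
Put $M=3m-1$ and $y_0=y_{M+1}=0$. Adjoin $\alpha,\beta,u_1,u_2,u_3,y_1,\dots,y_M$ and the relations
\[\sum_{a=1}^mv_ay_{(j-1)m+a-1}=\alpha u_j,\qquad\sum_{a=1}^mv_ay_{(j-1)m+a}=\beta u_j\qquad(j=1,2,3).\]
Multiply the first by $\beta t_a$ and the second by $\alpha t_a$, and subtract. This gives
\[s(\beta y_{i-1}-\alpha y_i)=0\quad\text{for }1\le i\le M+1.\]
Put $t_i'=s\alpha^{i-1}\beta^{M-i}$. These relations show that $s'=t_i'y_i$ is independent of $i$. They also give $s\alpha^jy_j=s\beta^{M+1-j}y_j=0$, so $t_i'y_j=0$ for $j\ne i$.

To see that $s'\ne0$, let $E=\kk[\alpha^{-1},\beta^{-1}]$ be the module of inverse polynomials, in which monomials with a positive exponent are zero. Map the new ring to $R\otimes_\kk(\kk[\alpha,\beta]\ltimes E)$ by
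\[y_i\mapsto\alpha^{1-i}\beta^{i-M}\in E,\qquad u_j\mapsto\sum_av_a\omega_{(j-1)m+a},\qquad\text{where }\omega_i=\alpha^{1-i}\beta^{i-1-M}\in E.\]
The six relations are respected, since $\alpha\omega_i$ and $\beta\omega_i$ are the images of $y_{i-1}$ and $y_i$. The element $s'$ maps to $s\otimes\alpha^0\beta^0\ne0$. The same computation with $s=1$ proves the last statement.
\end{proof}

To reach height $4$ we need a height $3$ ideal whose dual system has size more than twice the number of generators. The matrices below come from the classical description of bundles on $\PP^2$ by Kronecker modules, as in \cite{Hu}. Let $\Theta=\kk[\theta_1,\theta_2,\theta_3]$.

\begin{lem}\label{matrix}
For each $r\ge3$ there is a $2r\times4r$ matrix $L$ over $\Theta_1$, with linearly independent rows, that has the following properties. The symmetric matrices $\Psi$ over $\Theta_2$ with $L\Psi=0$ form a one-dimensional space. For $\Psi\ne0$ in this space, every row $\beta$ over $\Theta_1$ with $\beta\Psi=0$ is a $\kk$-linear combination of the rows of $L$.
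\end{lem}

\begin{proof}
Let $\Lambda$ be an $r\times r$ diagonal matrix with distinct entries, and let $E$ be the permutation matrix of an $r$-cycle. Put $X_1=\diag(\Lambda,\Lambda)$ and $X_2=\diag(E,E^t)$. The commutator $C=X_1X_2-X_2X_1$ equals $\diag(C_0,-C_0^t)$, where $C_0=\Lambda E-E\Lambda$ is invertible. Writing scalars for scalar matrices, set
\[A_i=\theta_i-\theta_3X_i,\qquad L=(A_1\ \ A_2),\qquad L'=\begin{pmatrix}A_2\\-A_1\end{pmatrix}C^{-1},\qquad\Pi=\theta_3^2-L'L.\]
Then $LL'=\theta_3^2$, so $L\Pi=0$ and $\Pi L'=0$. We need two facts.

First, a column $\sigma$ over $\Theta_2$ with $L\sigma=0$ equals $\Pi g$ for a unique constant column $g$, which is determined by $\sigma$ modulo $\theta_3$. Indeed, the syzygies of $L$ modulo $\theta_3$ are Koszul. So $\sigma-\Pi g=\theta_3\sigma'$ for a unique $g$, and likewise $\sigma'=L'a+\theta_3b$ with $a,b$ constant. Now $L\sigma'=0$ gives $Lb=-\theta_3a$, whence $b=0$ and $a=0$.

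Second, a row $\beta$ over $\Theta_1$ with $\beta\Pi=0$ is a constant combination of the rows of $L$. Indeed $\theta_3^2\beta=(\beta L')L$, and the rows of $L$ are independent modulo $\theta_3$, so $\theta_3^2$ divides $\beta L'$. In the same way, a linear column killed by $\Pi$ is a constant combination of the columns of $L'$.

Hence the matrices $\Psi$ over $\Theta_2$ with $L\Psi=0=\Psi L^t$ are the matrices $\Pi G$ with $G$ constant and $GL^t=L'C\Gamma$ for some constant $\Gamma$. Comparing coefficients, this says
\[G=\begin{pmatrix}0&\Gamma\\-\Gamma&0\end{pmatrix},\qquad X_i\Gamma=\Gamma X_i^t\quad(i=1,2).\]
The equation for $X_1$ makes the four $r\times r$ blocks of $\Gamma$ diagonal. Since $r\ge3$, the equation for $X_2$ then gives $\Gamma=\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$ with $a,b$ scalars. Modulo $\theta_3$ we have
\[\Psi\equiv\begin{pmatrix}\theta_2\\-\theta_1\end{pmatrix}C^{-1}\Gamma\,(\theta_2\ \ {-\theta_1}).\]
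A solution is determined by its reduction, and $\Psi^t$ is also a solution. So $\Psi$ is symmetric exactly when $C^{-1}\Gamma$ is, that is, when $b=-a$. For such $\Psi\ne0$ the matrix $G$ is invertible, and the second fact completes the proof.
\end{proof}

\begin{lem}\label{ten}
For each $r\ge3$ there is an ideal generated by $4r+93$ quadrics, with radical $(x_1,x_2,x_3)$ and containing $x_1^2,x_2^2,x_3^2$, whose quotient has a dual system of size $10r$.
\end{lem}

\begin{proof}
Let $U=\kk^{4r}$, and let $Y$ be the quotient of $\Theta_1\otimes U$ by the rows of $L$. Thus $\dim Y=10r$. Let $V=\langle x_1,x_2,x_3\rangle$, and put
\[W=\Big\{(\lambda_1,\lambda_2,\lambda_3)\in(\Theta_4^*)^3:\sum_i\lambda_i(\theta_ig)=0\text{ for all }g\in\Theta_3\Big\}.\]
Then $\dim W=45-10=35$. The map $\mu:V\otimes W\to\Theta_4^*$ with $x_i\otimes\lambda\mapsto\lambda_i$ is onto, because $W^\perp$ contains no nonzero triple $(F,0,0)$. So $\dim\ker\mu=105-15=90$.

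Let $R$ be the quotient of $\Sym(V\oplus W\oplus Y)$ by $\ker\mu$, the three squares $x_i^2$, and the $4r$-dimensional space of quadrics
\[\sum_ix_i\,[\theta_i\otimes u],\qquad u\in U.\]
It is trigraded by the degrees in $V$, $W$ and $Y$. A functional on $R_{(1,1,2)}$ is the same as a symmetric bilinear map $\Phi:Y\times Y\to\Theta_4$ such that the triple $(\Phi(\theta_i\otimes u,y))_i$ lies in $W^\perp$ for all $u$ and $y$. Equivalently,
\[\Phi(\theta_i\otimes u,y)=\theta_i\,g(u,y)\]
for some $g(u,y)\in\Theta_3$. Symmetry gives $\theta_ig(u,\theta_j\otimes u')=\theta_jg(u',\theta_i\otimes u)$ for all $i,j$. It follows that
\[\Phi(\theta_i\otimes u,\theta_j\otimes u')=\theta_i\theta_j\Psi(u,u')\]
for a symmetric matrix $\Psi$ over $\Theta_2$. Conversely, this formula defines a map on $Y\times Y$ exactly when $L\Psi=0$.

By Lemma~\ref{matrix}, $R_{(1,1,2)}$ is spanned by one nonzero element $s$, and $\Phi(y,-)\ne0$ for all nonzero $y\in Y$. So the pairing $R_{(1,1,1)}\times Y\to\kk s$ has no kernel in $Y$. For any basis $v_a$ of $Y$ we can therefore find $t_a\in R_{(1,1,1)}$ with $t_av_b=\delta_{ab}s$.
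\end{proof}

The upper bound in arbitrary height rests on a standard observation about tangent spaces.

\begin{lem}\label{tangent}
If a vector space $Q$ of quadrics generates an ideal of height $h$, then a subspace of $Q$ of codimension at most $h$ lies in an ideal generated by $h$ linear forms.
\end{lem}

\begin{proof}
Let $X$ be a reduced component of $V(Q)$ of codimension $h$ in affine space, and let $p$ be a smooth point of $X$. The differentials at $p$ of the elements of $Q$ lie in the $h$-dimensional conormal space. If $f\in Q$ has zero differential at $p$, then $f(p+v)=f(v)$. So $f$ is its own leading form at $p$, and it vanishes on the tangent cone $T_pX$. This is a linear space of codimension $h$.
\end{proof}

\section{The Main Results}\label{SecMain}

We first combine the bounds of Section~\ref{SecThree}.

\begin{thm}\label{main3}
Let $S$ be a polynomial ring over a field, and let $I\subseteq S$ be an ideal of height $3$ generated by $n$ quadrics. Then
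\[\pd(S/I)\le\max\{3n-6,\,2n+2\}.\]
If $n\notin\{5,6,7\}$, then $\pd(S/I)\le3n-6$, and this is sharp.
\end{thm}

\begin{proof}
We may assume that the field is algebraically closed. If $n=3$, then $I$ is a complete intersection. If $n=4$, use Proposition~\ref{known}(ii). Let $n\ge5$. If $I$ has an associated prime of height $3$ and multiplicity $1$ or $2$, apply Proposition~\ref{mult1} or~\ref{mult2}. Otherwise Proposition~\ref{known}(iii) gives $\pd(S/I)\le n+7\le2n+2$. For $n\ge8$ the maximum is $3n-6$, and \eqref{sharp} attains this value.
\end{proof}

\begin{thm}\label{main4}
For all $r\ge h\ge4$ there is an ideal $I$ of height $h$, generated by $n=4r+h+90$ quadrics, with
\[\pd(S/I)\ge10(h-2)r.\]
For $r\ge92$ this exceeds $h(n-h+1)$. Thus Conjecture~\ref{conj} is false in every height $h\ge4$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{dual}, with $l=h-3$, to the ring of Lemma~\ref{ten}. The resulting ideal lies in the ideal generated by $x_1,x_2,x_3$ and the $h-3$ new quadrics. The new quadrics and the $x_i^2$ form a regular sequence, because for a suitable monomial order their leading terms are the pairwise coprime monomials $v_jz_{jj}$ and $x_i^2$. So the height is $h$. Finally, $h(n-h+1)=h(4r+91)$, and $(6h-20)r>91h$ whenever $h\ge4$ and $r\ge92$.
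\end{proof}

For example, $h=4$ and $r=92$ give $462$ quadrics with projective dimension at least $1840$, while the conjectured bound is $1836$. As $r$ grows, the lower bound in height $4$ is asymptotic to $5n$.

\begin{thm}\label{growth}
Let $P_h(n)$ be the largest value of $\pd(S/I)$ for $I$ of height $h$ generated by at most $n$ quadrics.
\begin{enumerate}[(i)]
\item $P_h(n)\le2^hh(n-h+3)$ for $n\ge h$.
\item $P_h(n)\ge3^{\lfloor(h-2)/6\rfloor}(n-2h+2)$ for $h\ge2$ and $n\ge2h$.
\item $P(n,2)\ge\frac12\,3^{\lfloor n/6\rfloor}$ for $n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) we use the reduction procedure of Ananyan and Hochster \cite{AH2}, started from Lemma~\ref{tangent}. Suppose that $I$ is generated by $t$ quadrics together with quadrics in $\kk[\Lambda]$, where $\Lambda$ is a space of linear forms of dimension at most $N$. We claim that $\pd(S/I)\le2^t(N+2t)$.

If the $t$ quadrics form a regular sequence modulo $\Lambda$, then $\pd(S/I)\le N+t$ by Proposition~\ref{known}(iv). Otherwise, by Lemma~\ref{tangent}, a nontrivial linear combination of them lies in an ideal generated by $\Lambda$ and $t-1$ further linear forms. We may then replace $(N,t)$ by $(2N+2t-2,\,t-1)$, and the claim follows by induction on $t$.

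By Lemma~\ref{tangent}, we may choose the generators of $I$ so that all but $h$ of them lie in an ideal generated by $h$ linear forms. The claim with $t=h$ and $N=h(n-h+1)$ gives (i).

For (ii), put $k=\lfloor(h-2)/6\rfloor$ and $M=n-2h+3$. Start from the ring in the last statement of Lemma~\ref{triple}, which is defined by a height $2$ ideal of $M+1$ quadrics. Apply the first statement $k$ times. The result has a dual system of size $3^k(M-\frac12)+\frac12$, and its ideal has height between $2$ and $6k+2\le h$. Adjoin squares of at most $h-2$ new variables to make the height exactly $h$. There are then at most $M+1+6k+h-2\le n$ quadrics, and Lemma~\ref{dual} with $l=0$ gives (ii).

For (iii) we may assume $n\ge6$. The ring $\kk[v]$ has the dual system $t=1$, $s=v$ of size $1$. Applying Lemma~\ref{triple} $k$ times gives $6k$ quadrics and a dual system of size $(3^k+1)/2$. Take $k=\lfloor n/6\rfloor$ and use Lemma~\ref{dual}.
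\end{proof}

Two gaps remain. In height $3$ with $n=5,6,7$, we obtain the bounds $12,14,16$, whereas the conjectured values are $9,12,15$. The obstacle is that Lemmas~\ref{free} and~\ref{line} use the inequality $c\le n$. Also, Theorem~\ref{growth}(iii) and the bound of \cite{AH2} place the exponential growth rate of $P(n,2)$ between $3^{1/6}$ and $2$, and we do not determine it.

\end{document}
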